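\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\PV}{\operatorname{pv}\!}

\begin{document}

\title[Symbiotic branching with relative drift]{Longtime behavior of the Symbiotic Branching Model with relative drift: an exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Symbiotic Branching Model (SBM) on $\bbZ$, with branching rate $b$ and correlation $\rho\in[-1,1]$, when the mean velocities of the two populations differ by $w>0$. The self-duality on which much of the theory rests is then unavailable. We show that the model is nevertheless exactly solvable on large scales. If $\rho b<w$, the masses that survive the collision of two large populations converge in law to a correlated planar Brownian motion taken at an explicit stopping time. The limit depends only on $\rho$, $b/w$ and the initial masses. Coexistence, which is impossible on $\bbZ$ without drift, has positive probability, and we compute this probability. For $\rho>0$ there is a sharp transition at $b=w/\rho$: above this rate, but not below it, a positive fraction of the mass condenses on a single site. The main tool is a new approximate duality of matrix product form.
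\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Symbiotic Branching Dynamics with Drift}

In the Symbiotic Branching Model of Etheridge and Fleischmann \cite{EF04}, two populations migrate in space, and each branches at a rate proportional to the local size of the other. We give each population its own nearest neighbor migration on $\bbZ$, with generators
\[
L_ig(x)=p_i^+\bigl(g(x+1)-g(x)\bigr)+p_i^-\bigl(g(x-1)-g(x)\bigr),\qquad i=1,2,
\]
where $p_i^\pm\geq0$ and $p_i^++p_i^->0$. The populations solve
\begin{equation}\label{SBM}
\begin{aligned}
\dx u_t(x)&=L_1^*u_t(x)\,\dx t+\sqrt{b\,u_t(x)v_t(x)}\,\dx W^1_t(x),\\
\dx v_t(x)&=L_2^*v_t(x)\,\dx t+\sqrt{b\,u_t(x)v_t(x)}\,\dx W^2_t(x).
\end{aligned}
\end{equation}
Here $b>0$, and $(W^1(x),W^2(x))$, $x\in\bbZ$, are independent planar Brownian motions with correlation $\rho\in[-1,1]$. The case $\rho=0$ is the mutually catalytic model of Dawson and Perkins \cite{DP98}. The cases $\rho=-1$ and $\rho=1$ are the two-type forms of the stepping stone model and of the Parabolic Anderson Model (PAM).

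The basic question about the longtime behavior is whether both populations can survive. Much is known when both follow the same simple random walk on $\bbZ^d$. For $|\rho|<1$ and $d\leq2$ coexistence is impossible \cite{DP98,BDE11}. For $-1<\rho\leq0$ and $d\geq3$ it is possible at every rate \cite{DP98,DM13}. Gl\"ode and Mytnik \cite{GM22} treated $\rho=1$. There coexistence is again impossible for $d\leq2$, and for $d\geq3$ its threshold is the survival threshold of the PAM. They asked whether a critical rate exists for $0<\rho<1$. Ji and Xiong \cite{JX26} recently proved that there is a finite one if $\rho>\cos(2\pi/(d+2))$, and none if $\rho<\cos(2\pi/(d+2))$.

This theory has two limitations. First, it is built for equal migration. Without that assumption Mytnik's self-duality \cite{M98} fails, and at $\rho=1$ the difference $v-u$ is no longer deterministic. Second, it decides only whether the probability of coexistence is positive. The total masses form a time-changed planar Brownian motion. If coexistence is impossible, this motion runs until it leaves the quadrant, so the terminal law is explicit. If coexistence is possible, it stops earlier. To our knowledge neither the terminal law nor the probability of coexistence has been identified in any such regime.

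We identify both in the presence of a \emph{relative drift}. Throughout we assume
\[
w:=(p_1^+-p_1^-)-(p_2^+-p_2^-)>0,\qquad\text{and we put}\qquad c:=2w/b.
\]
Thus $u$ moves to the right relative to $v$. Our question is:
\begin{itemize}
\item[] When two large populations run through each other, how likely is it that both survive, and what is the law of the surviving masses?
\end{itemize}

Section \ref{s:def} fixes the setting, Section \ref{s:limit} introduces the limiting objects, and Section \ref{s:main} states the results. Section \ref{s:cond} deals with condensation. Its first half is needed in Section \ref{s:law}, where we derive the limit law.

\subsection{Definitions}\label{s:def}

By a \emph{solution} we mean any weak solution of \eqref{SBM} with deterministic initial state and continuous paths in $\ell^1_+(\bbZ)^2$. Solutions are obtained by the usual finite volume approximation, as in \cite{SS80,DP98}. We do not need uniqueness. Write $\bar u_t=\sum_xu_t(x)$, $\bar v_t=\sum_x v_t(x)$, and
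\[
S_t=\bar u_t+\bar v_t,\qquad m_t=\max_x\bigl(u_t(x)+v_t(x)\bigr),\qquad Q_t=b\int_0^t\langle u_s,v_s\rangle\,\dx s .
\]
We have $[\bar u]=[\bar v]=Q$ and $[\bar u,\bar v]=\rho Q$. Since $\dx Q_t\leq bS_t^2\,\dx t$, all moments of $S_t$ are finite. Hence $\bar u$ and $\bar v$ are non-negative martingales, with almost sure limits $\bar u_\infty$ and $\bar v_\infty$. Also, $\bbE u_t$ and $\bbE v_t$ solve the equations \eqref{SBM} without noise. \emph{Coexistence is possible} if $\bbP\{\bar u_\infty\bar v_\infty>0\}>0$.

\begin{definition}[collision sequence]
Let $U,V>0$. Solutions $(u^N,v^N)$, $N\geq1$, form a collision sequence with masses $(U,V)$ if $u^N_0(x)=0$ for $x>0$, $v^N_0(x)=0$ for $x<0$, and
\[
\bar u_0^N\to U,\qquad\bar v_0^N\to V,\qquad m_0^N\to0 .
\]
\end{definition}

A constant multiple of a solution is a solution. So the basic example is a pair of blocks of density one on $[-UN,0]$ and $[0,VN]$, with all masses divided by $N$.

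\subsection{The Limiting Objects}\label{s:limit}

Let $(B^1,B^2)$ be a planar Brownian motion with correlation $\rho$, started at the origin, and let $\zeta$ be the first zero of $V+B^2$. Reflect $cB^1$ in the moving interval $[0,V+B^2_t]$:
\begin{equation}\label{e:Z}
Z_t=cB^1_t+\ell^0_t-\ell^1_t\in[0,V+B_t^2],\qquad t<\zeta .
\end{equation}
The processes $\ell^0$ and $\ell^1$ are continuous, non-decreasing and start at $0$. They increase only when $Z$ is at the lower and at the upper end, respectively. This Skorokhod problem has a unique solution \cite{BKR09}. Define
\begin{equation}\label{e:T}
T=\zeta\wedge\inf\{t:\ell^0_t=cU\},\qquad(U',V')=(U+B^1_T,\;V+B^2_T).
\end{equation}
Since $Z_T=0$, we have $cU'=cU-\ell^0_T+\ell^1_T\geq0$.

The marginals of $(U',V')$ are described by a one-dimensional process. Assume $\rho b<w$, that is, $c>2\rho$. If $|\rho|<1$, define $0<\vartheta<\theta<\pi$ by
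\[
\cos\theta=-\rho,\qquad\cot\vartheta=\frac{c-\rho}{\sqrt{1-\rho^2}}.
\]
Put $\eta=\theta/\vartheta-1$, $q=1+(\pi-\theta)/\vartheta$, and
\[
\psi(n)=\frac{\sin((n-1)\vartheta)}{\sin(\theta+(n-1)\vartheta)},\qquad
k(r)=\frac{\sin\theta}{\vartheta}\,\frac{r^\eta}{r^{q+\eta}-1}.
\]
At the two endpoints use the limiting expressions
\[
\begin{array}{llll}
\rho=1:&q=c,\ \eta=\infty,&\psi(n)=\frac{n-1}{c-n},&k(r)=(c-1)r^{-c}\one_{\{r>1\}},\\[1ex]
\rho=-1:&q=\infty,\ \eta=c,&\psi(n)=\frac{n-1}{c+n},&k(r)=-(c+1)r^{c}\one_{\{r<1\}}.
\end{array}
\]
In all cases $\eta>0$ and $q>2$. The formula $\PV\int_0^\infty r^{z-1}(1-r)^{-1}\dx r=\pi\cot\pi z$ for $|\rho|<1$, and direct integration for $|\rho|=1$, give
\begin{equation}\label{e:psi}
\psi(n)=-\rho+\PV\int_0^\infty r^{n-1}k(r)\,\dx r,\qquad-\eta<\operatorname{Re}n<q.
\end{equation}
For $0\leq\sigma<q$, the function $r^\sigma k(r)$ is non-increasing on $(0,1)$ and on $(1,\infty)$, and it vanishes at $0$ and $\infty$. Define
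\begin{equation}\label{e:A}
\begin{aligned}
Ag(x)&=-\rho g'(x)+\PV\int_0^\infty g'(xr)k(r)\,\dx r\\
&=\frac1x\int_0^\infty\bigl(g(xr)-g(x)-x(r-1)g'(x)\bigr)(-k'(r))\,\dx r .
\end{aligned}
\end{equation}
The second form follows from $\psi(1)=0$ by integration by parts, and $Ag(0)=0$.

Thus $A$ generates a self-similar Markov process $X$ of index one. Let $\xi$ be the L\'evy process with $\bbE e^{n\xi_1}=e^{n\psi(n)}$, which drifts to $-\infty$. In Lamperti's representation \cite{L72}, the process started at $x$ is $X_t=xe^{\xi_r}$, where $x\int_0^re^{\xi_s}\dx s=t$. It is absorbed in $0$ at time $xI$, where
\[
I=\int_0^\infty e^{\xi_s}\,\dx s .
\]

\subsection{Main Results}\label{s:main}

\begin{theorem}[limit law of the surviving masses]\label{t:law}
Let $\rho\in[-1,1]$ and $\rho b<w$. For every collision sequence with masses $(U,V)$,
\[
(\bar u^N_\infty,\bar v^N_\infty)\ \Longrightarrow\ (U',V')\qquad\text{as }N\to\infty,
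\]
with $(U',V')$ as in \eqref{e:T}. Moreover, $V'$ has the law of $X_U$ started from $V$, and $U'$ has the law of $X_V$ started from $U$.
\end{theorem}

\begin{theorem}[probability of coexistence]\label{t:coex}
In the setting of Theorem \ref{t:law},
\begin{equation}\label{e:coex}
\bbP\{U'V'>0\}=1-\bbP\{I\leq U/V\}-\bbP\{I\leq V/U\}>0 .
\end{equation}
In particular, coexistence is possible for all large $N$. The law of $I$ is as follows.
\begin{enumerate}[(i)]
\item If $|\rho|<1$, then for $|\operatorname{Re}n|<1$,
\begin{equation}\label{e:mellin}
\bbE I^n=\exp\int_0^\infty\frac{2\sinh\frac{(q-1)t}2\,\sinh\frac{nt}2\,\sinh\frac{(n+\eta)t}2}{\sinh\frac t2\,\sinh\frac{(q+\eta)t}2}\,\frac{\dx t}t .
\end{equation}
\item If $\rho=1$, then $\bbP\{I\leq x\}=(1-1/x)_+^{c-1}$, so that
\[
\bbP\{U'V'>0\}=1-\Bigl(\frac{|U-V|}{U\vee V}\Bigr)^{2w/b-1}.
\]
\item If $\rho=-1$, then $\bbP\{I\leq x\}=(x/(1+x))^{c+1}$, so that
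\[
\bbP\{U'V'>0\}=1-\frac{U^{2w/b+1}+V^{2w/b+1}}{(U+V)^{2w/b+1}}.
\]
\end{enumerate}
\end{theorem}

For $\rho\leq0$ these theorems cover every branching rate. For $\rho>0$ the restriction $b<w/\rho$ marks a true phase transition.

\begin{theorem}[condensation transition]\label{t:cond}\leavevmode
\begin{enumerate}[(i)]
\item Let $\rho b<w$. For every sequence of solutions with $S_0^N$ bounded and $m_0^N\to0$, we have $\sup_{t\geq0}m^N_t\to0$ in probability.
\item Let $\rho b>w$. For every collision sequence,
\[
\lim_{\delta\downarrow0}\,\liminf_{N\to\infty}\bbP\Bigl\{\sup_{t\geq0}m^N_t\geq\delta\Bigr\}=1 .
\]
\end{enumerate}
\end{theorem}

The limit in Theorem \ref{t:law} is universal: it depends neither on the shape of the populations nor on their diffusion constants. The quantity \eqref{e:coex} is the limiting probability that both populations keep a macroscopic mass. As an example, take the Dawson--Perkins model with $b=2w$. Then $I$ has density $4x/(\pi(1+x)(1+x^2))$, and for $U=V$ this probability is $(2\log2)/\pi$. We do not determine the limit law for $\rho b\geq w$, or whether condensation occurs at $\rho b=w$.

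The proof replaces self-duality by an algebraic relation. With $D=\dx/\dx x$,
\begin{equation}\label{e:alg}
A^2+2\rho DA+D^2=c\,(DA-AD).
\end{equation}
We encode a configuration as a product of operators, ordered along $\bbZ$, with factors $e^{v(x)D}$ and $e^{u(x)A}$. Branching produces the left side of \eqref{e:alg}. Migration reorders the factors and produces minus the right side. So the product is nearly a martingale as long as no site carries much mass.

The idea of using a quadratic algebra in this way comes from the matrix product ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP93} for stationary exclusion processes. Beta laws like the one in Theorem \ref{t:coex}(ii) occur in the coalescence of skew Brownian motions \cite{BC01,GM13}. Trigonometric relations resembling ours occur in the mating of trees \cite{ASY25}. We expect a connection with Liouville quantum gravity, but we neither prove nor use one.

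\section{Proof of Theorem \ref{t:cond}: Condensation}\label{s:cond}

\subsection{Preparations}

By homogeneity we may assume $S_0\leq1$ in all proofs. We usually drop the indices $N$ and $t$. Constants $C$ depend only on the parameters of \eqref{SBM} unless stated otherwise.

The difference of an $L_2$-walk and an independent $L_1$-walk steps down at rate $\alpha=p_1^++p_2^-$ and up at rate $\beta=p_1^-+p_2^+$. Note that $\alpha-\beta=w$. Call its generator $L$, and put $\lambda=\beta/\alpha<1$. Its probability of hitting $0$ from $z$ is
\[
\varphi(z)=1\quad(z\geq0),\qquad\varphi(z)=\lambda^{|z|}\quad(z<0),
\]
and $L\varphi=-w\one_{\{0\}}$. Started at $z$, it spends expected time $\varphi(z-j)/w$ at $j$.

For bounded $h$ put $\Pi^h=\sum_{x,y}u(x)v(y)h(y-x)$. By It\^o's formula,
\begin{equation}\label{e:pair}
\dx\Pi^h=\bigl(\Pi^{Lh}+\rho b\,h(0)\langle u,v\rangle\bigr)\dx t+\dx M^h,\qquad\dx[M^h]\leq C\|h\|_\infty^2S^2\,\dx Q,
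\end{equation}
where $M^h$ is a martingale.

\begin{lemma}[pairs]\label{l:pair}
For all $b$, we have $\Pi^\varphi_t\to0$ in probability as $t\to\infty$. If $\rho b<w$, then
\[
\bbE Q_\infty\leq C\qquad\text{and}\qquad\sup_{j\in\bbZ}\bbE\int_0^\infty\Pi_t^{\one_{\{j\}}}\dx t\leq C .
\]
\end{lemma}

\begin{proof}
Let $\bar p$ be the average of the two mean velocities. By the law of large numbers, the expected $u$-mass to the left of $(\bar p+w/4)t$ tends to zero. So does the expected $v$-mass to the right of $(\bar p-w/4)t$. The remaining pairs contribute at most $S_t^2\lambda^{wt/2}$ to $\Pi_t^\varphi$. This proves the first claim.

By \eqref{e:pair}, $\Pi^\varphi\geq0$ has drift $-(w-\rho b)\langle u,v\rangle$, which bounds $\bbE Q_\infty$. Taking $h=\varphi(\cdot-j)$ gives $w\,\bbE\int_0^\infty\Pi^{\one_{\{j\}}}\dx t\leq1+\bbE Q_\infty$.
\end{proof}

We also use $h_r(z)=\varphi(z)e^{-z_+/r}$ for $r\geq r_0$. Here $r_0\geq2$ is so large that $h_r(z)\leq e^{-|z|/r}$. Direct calculation gives
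\begin{equation}\label{e:hr}
-\Bigl(w+\frac\beta r\Bigr)\one_{\{0\}}\leq Lh_r\leq-w\one_{\{0\}}+\frac Cr\,h_r .
\end{equation}

\subsection{Proof of Theorem \ref{t:cond}(i)}

Fix $R>1$ and let $\tau=\inf\{t:S_t\geq R\}$, so that $\bbP\{\tau<\infty\}\leq1/R$. Define the local mass at scale $r$ by
\[
m^r(x)=\sum_z(u+v)(z)\,e^{-|z-x|/r},
\]
and let
\[
Y_r=\frac1r\,\bbE\int_0^\tau\sum_{x,y}u(x)v(y)h_r(y-x)\,m^r(x)\,\dx t .
\]
We first bound the branching that takes place at large local mass in terms of $Y_r$. We then show that $Y_r$ is small for at least one of many widely separated scales $r$.

\emph{Step 1.} We claim that for some $\eps\in(0,1)$ and all $r\geq r_0$,
\begin{equation}\label{e:step1}
\bbE\int_0^\tau\sum_xu(x)v(x)\,m^r(x)^\eps\,\dx t\leq C\,(rm_0+Y_r)^\eps .
\end{equation}
Put
\[
\Phi=\sum_{x,y}u(x)v(y)h_r(y-x)m^r(x)^\eps,\qquad\Gamma=\sum_xu(x)v(x)m^r(x)^\eps .
\]
To apply It\^o's formula to $\Phi$, one may add a small constant to $m^r$ and remove it at the end. Note that
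\begin{equation}\label{e:slow}
m^r(x)\geq e^{-|x-y|/r}m^r(y).
\end{equation}
The drift of $\Phi$ consists of the following terms.

Migration of the factors $u(x)v(y)$ contributes at most $-w\Gamma+(C/r)\Phi$. This follows from \eqref{e:hr} and \eqref{e:slow}, together with $h_r(z-1)\leq e\,h_r(z)$ and $p_1^-h_r(z+1)\leq\alpha h_r(z)$. The drift of $m^r(x)$ is at most $(C/r)m^r(x)$, and so contributes at most $(C/r)\Phi$. The quadratic variation of $m^r(x)$ contributes a non-positive term, by concavity. The covariation of $u(x)$ with $v(x)$ contributes $\rho b\Gamma$.

Finally, the covariations of $u$ and $v$ with $m^r$ contribute
\[
\eps(1+\rho)b\sum_{x,y}u(x)v(y)h_r(y-x)\,m^r(x)^{\eps-1}\bigl(v(x)+u(y)e^{-|y-x|/r}\bigr).
\]
In the first term use $\sum_yv(y)h_r(y-x)\leq m^r(x)$. In the second use $m^r(x)^{\eps-1}e^{-|y-x|/r}\leq m^r(y)^{\eps-1}$, which follows from \eqref{e:slow}, and $\sum_xu(x)h_r(y-x)\leq m^r(y)$. The sum is then at most $4b\eps\Gamma$.

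Choose $\eps\in(0,1)$ with $8b\eps\leq w-\rho b$. Then
\[
\frac{w-\rho b}2\,\bbE\int_0^\tau\Gamma\,\dx t\leq\Phi_0+\frac Cr\,\bbE\int_0^\tau\Phi\,\dx t .
\]
We have $\Phi_0\leq C(rm_0)^\eps$. By Lemma \ref{l:pair}, the measure $r^{-1}u(x)v(y)h_r(y-x)\,\dx t\,\dx\bbP$, summed over $x,y$, has total mass at most $C$. So H\"older's inequality bounds the last term by $CY_r^\eps$. This proves \eqref{e:step1}.

\emph{Step 2.} Put $\chi_r(d)=1/r+\min\{|d|/r,\,1,\,r/\sqrt{|d|}\}$. We claim that
\begin{equation}\label{e:step2}
Y_r\leq Crm_0+C\,\bbE\int_0^\tau\sum_{x,x'}u(x)v(x)\,(u+v)(x')\,\chi_r(x'-x)\,\dx t .
\end{equation}
For $i=1,2$, let $X^1,X^2,X^3$ be independent walks with generators $L_1,L_2,L_i$, started at $x,y,z$. Set
\[
g_i(x,y,z)=\frac1r\int_0^\infty\bbE\Bigl[h_r(X^2_t-X^1_t)\,e^{-|X^3_t-X^1_t|/r}\Bigr]\dx t,\qquad d=y-x .
\]
Without the exponential factor this equals $(rw)^{-1}\sum_jh_r(j)\varphi(d-j)$, which is at most $C\min\{1,(1+d_+)/r\}$. In particular $\sum_zg_i(x,y,z)\leq Cr$.

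Now let $d>0$. Since $\sup_j\bbP\{X^3_t=j\}\leq Ct^{-1/2}$, the times $t\geq d/(2w)$ contribute at most $Cr/\sqrt d$ to $g_i$. For $t<d/(2w)$, a large deviation bound gives
\[
\bbE h_r(X^2_t-X^1_t)\leq e^{-d/C}+e^{-d/(4r)},
\]
so these times contribute at most $Cr/d$. Altogether $g_i(x,y,z)\leq C\chi_r(y-x)$.

Apply It\^o's formula to the non-negative functional
\[
\sum_{x,y,z}u(x)v(y)\bigl(u(z)g_1(x,y,z)+v(z)g_2(x,y,z)\bigr).
\]
Its initial value is at most $Crm_0$. Its migration drift is minus the integrand of $Y_r$, including the factor $1/r$. The covariation terms come from the diagonals $x=y$, $z=x$ and $z=y$. Since $\chi_r$ is even and minimal at $0$, each of them is at most $C$ times the integrand in \eqref{e:step2}. This proves the claim.

\emph{Step 3.} Let $r_j=r_0^{2^j}$. Then $\sum_j\chi_{r_j}(d)\leq C$ uniformly in $d$. Indeed, at most one $r_j$ lies strictly between $\sqrt{|d|}$ and $|d|$, and the other terms are dominated by geometric series. Summed over $j$, the expectations in \eqref{e:step2} are therefore at most $CR\,\bbE Q_\infty\leq CR$. So for each $J$ there is $j\leq J$ with
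\[
Y_{r_j}\leq Cr_Jm_0+CR/J .
\]

Migration does not increase $\sum_x(u(x)^3+v(x)^3)$. Hence, before $\tau$, the drift of this sum is at most
\[
3b\sum_xu(x)v(x)(u+v)(x)\leq3bR\sum_xu(x)v(x)m^{r_j}(x)^\eps .
\]
Stop when $m_t$ reaches $\delta$ and use \eqref{e:step1}. This gives
\[
\bbP\Bigl\{\sup_tm_t\geq\delta\Bigr\}\leq\frac1R+\frac C{\delta^3}\Bigl(m_0^2+R\,(r_Jm_0+R/J)^\eps\Bigr).
\]
Let $m_0\to0$, then $J\to\infty$, and then $R\to\infty$.\qed

\subsection{Proof of Theorem \ref{t:cond}(ii)}

Let $\tau$ be the first time at which $m_t\geq\delta$ or $S_t\geq2$, and take $N$ so large that $m_0<\delta$. Fix $r\geq r_0$ with $\beta/r\leq(\rho b-w)/2$. By \eqref{e:pair} and \eqref{e:hr}, the drift of $\Pi^{h_r}$ is at least $\frac12(\rho b-w)\langle u,v\rangle$. Up to time $\tau$ we have $\Pi^{h_r}\leq2\delta\sum_zh_r(z)$. Hence
\[
\bbE Q_\tau\leq C\delta .
\]
By Chebyshev's inequality, the probability that $\tau<\infty$ and $S_\tau=2$ is at most $C\delta$.

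The drift of $\Pi^\varphi$ is now non-negative, and $\Pi^\varphi_0=\bar u_0\bar v_0$. By Lemma \ref{l:pair}, $\Pi_t^\varphi\to0$ in probability. So on $\{\tau=\infty\}$ we must have $M^\varphi_\infty\leq-\bar u_0\bar v_0$. Since $\bbE[M^\varphi]_\tau\leq C\delta$, this event has probability at most $C\delta/(\bar u_0\bar v_0)^2$. Outside these two events $m_t$ reaches $\delta$.\qed

\section{Proof of Theorems \ref{t:law} and \ref{t:coex}: The Limit Law}\label{s:law}

Throughout this section $\rho b<w$.

\subsection{Preparations}\label{s:prep}

Let $P_a=e^{aA}$ be the semigroup of $X$, and let $\Theta_ag=g(\cdot+a)$ be the shift semigroup, which has generator $D$. Put $s_*=q\wedge3>2$. Let $E^0=C_b[0,\infty)$. For non-integer $s>0$, let $E^s$ be the H\"older space $C^s_b[0,\infty)$, with norm $\|\cdot\|_s$. All exponents below are zero or non-integer.

We use the standard facts that $(E^0,E^s)_{t,\infty}=E^{ts}$ in the sense of real interpolation, and that $\|g\|_{ts}\leq C\|g\|_0^{1-t}\|g\|_s^t$. See \cite[Chapter 1]{Lu95}. Constants may now also depend on the exponents.

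\begin{lemma}[quadratic algebra]\label{l:alg}
For $1<s<s_*$, the operator $A$ maps $E^s$ boundedly into $E^{s-1}$. For $2<s<s_*$, relation \eqref{e:alg} holds on $E^s$.
\end{lemma}

\begin{proof}
For $j=1,2$ put
\[
M_jG(x)=-\rho G(x)+\PV\int_0^\infty G(xr)r^{j-1}k(r)\,\dx r .
\]
Then $A=M_1D$ and $DM_1=M_2D$. Let $0<\sigma<1\wedge(q-j)$, and write $[\,\cdot\,]_\sigma$ for the H\"older seminorm. The kernel $r^{j-1}k(r)$ is a multiple of $\one_{\{|r-1|<1/2\}}/(r-1)$ plus a function that is integrable against $1+r^\sigma$. The latter part acts boundedly for both $\|\cdot\|_0$ and $[\,\cdot\,]_\sigma$. The former gives a multiple of
\[
\mathcal HG(x)=\PV\int_{|h|<x/2}G(x+h)\,\frac{\dx h}h .
\]
Clearly $|\mathcal HG(x)|\leq C[G]_\sigma x^\sigma$. The Hilbert transform is locally bounded on H\"older spaces (Privalov's theorem). By scaling, the seminorm of $\mathcal HG$ on any interval $[x,2x]$ is at most $C[G]_\sigma$. These two bounds give $[M_jG]_\sigma\leq C[G]_\sigma$.

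If $G=g'$, integration by parts over $1<|h|<x/2$ shows that $\|\mathcal HG\|_0\leq C\|g\|_{1+\sigma}$. Thus $Ag$ is bounded. Since $Ag=M_1g'$ and $(Ag)'=M_2g''$, the first claim follows.

Next, $A^2=M_1M_2D^2$, $DA=M_2D^2$ and $AD=M_1D^2$. In the variable $\log x$, the operator $M_j$ is a convolution. Its kernel decays exponentially and has at most a principal value singularity at the origin. By \eqref{e:psi} its Fourier multiplier is $\psi(j+it)$. So \eqref{e:alg} reduces to the identity
\[
(\psi(n-1)+\rho)(\psi(n)+\rho)+1-\rho^2=(c-\rho)\bigl(\psi(n)-\psi(n-1)\bigr)
\]
for $n=2+it$. For $|\rho|<1$ this is the subtraction formula for the cotangent, because $\psi(n)+\rho=-\sin\theta\cot(\theta+(n-1)\vartheta)$ and $c-\rho=\sin\theta\cot\vartheta$. For $\rho=\pm1$ it is immediate.
\end{proof}

By It\^o's formula and mollification, $P_ag-g=\int_0^aP_rAg\,\dx r$ for $g\in E^s$, $s>1$.

A \emph{word} $\sfW$ is a finite product of operators $P_a$ and $\Theta_a$ with $a\geq0$. Its size $|\sfW|$ is the sum of the parameters. Words are contractions on $E^0$. The next estimate is uniform in the number of factors.

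\begin{lemma}[regularity of words]\label{l:words}
For $0\leq\sigma<s<s_*$ there are $C,\gamma>0$ such that every word satisfies
\[
\|\sfW g\|_\sigma\leq C\|g\|_s,\qquad\|\sfW g-g\|_\sigma\leq C|\sfW|^\gamma\|g\|_s .
\]
\end{lemma}

\begin{proof}
By interpolation with $E^0$, it suffices to prove the first bound for $\sigma>2$. We do this by a duality with the function $H(x,z)=(z-x)_+^{\sigma-1}$.

We have $\partial_xH(xr,z)=-r^{\sigma-2}\partial_zH(x,z/r)$. Hence $A_xH=\hat A_zH$, where
\[
\hat Ah(z)=\rho h'(z)-\PV\int_0^\infty h'(z/r)\,r^{\sigma-2}k(r)\,\dx r .
\]
Integrate by parts as in \eqref{e:A}. This shows that $\hat A$ is a Lamperti generator, with jumps $z\to z/r$ at rate $z^{-1}(-(r^\sigma k(r))')\,\dx r$. This rate is non-negative because $\sigma<q$. Let $Y$ be the corresponding process, absorbed at $0$, and let $\hat\xi$ be its L\'evy process.

By \eqref{e:psi}, $\hat Az^n=-n\psi(\sigma-n)z^{n-1}$. So $Y^{\sigma-1}$ is a local martingale. By Gronwall's lemma, $Y$ stopped at any bounded time has bounded moments of each order $n\in(\sigma-1,\sigma)$. Also, $|A_xH(x,z)|\leq Cz^{\sigma-2}$ by Lemma \ref{l:alg} and scaling.

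Take $X$ and $Y$ independent. Then both partial derivatives of $(t,t')\mapsto\bbE H(X_t,Y_{t'})$ equal the continuous function $\bbE(A_xH)(X_t,Y_{t'})$. Therefore
\begin{equation}\label{e:dual}
\bbE_xH(X_t,z)=\bbE_zH(x,Y_t).
\end{equation}

Lebesgue measure on $(0,\infty)$ is subinvariant for $Y$, by the following argument from \cite{BY02}. Put $I_r^\pm=\int_0^re^{\pm\hat\xi_s}\dx s$. By time reversal, $(\hat\xi_r,I_r^+)$ has the same law as $(\hat\xi_r,e^{\hat\xi_r}I_r^-)$. For $h\geq0$ with $h(0)=0$, the substitution $z=t/I_r^+$ then gives
\[
\int_0^\infty\bbE_zh(Y_t)\,\dx z=\bbE\int_0^\infty h\Bigl(\frac{te^{\hat\xi_r}}{I_r^+}\Bigr)\frac{te^{\hat\xi_r}}{(I_r^+)^2}\,\dx r=\bbE\int_0^\infty h\Bigl(\frac t{I_r^-}\Bigr)\frac{t\,\dx I_r^-}{(I_r^-)^2}\leq\int_0^\infty h(z)\,\dx z .
\]

Now consider functions $g=\int_0^\infty H(\cdot,z)G(z)\,\dx z$ with $G$ bounded and $\int z^{\sigma-1}|G|\,\dx z<\infty$. By \eqref{e:dual} and subinvariance, $P_a$ preserves this class and does not increase $\|G\|_\infty$. The same holds for $\Theta_a$, which just shifts $G$. For $g$ in the class,
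\[
[g'']_{\sigma-2}\leq C\|G\|_\infty,
\]
because $\int|(z-x)_+^{\sigma-3}-(z-x')_+^{\sigma-3}|\,\dx z=C|x-x'|^{\sigma-2}$.

Every compactly supported $g\in E^s$ belongs to the class. Indeed, by Marchaud's formula for the fractional derivative, $G(z)$ is a constant times
\[
\int_0^\infty\bigl(g''(z)-g''(z+h)\bigr)h^{1-\sigma}\,\dx h,
\]
which is bounded by $C\|g\|_s$. This proves the first bound for compactly supported $g$. The general case follows by a cutoff and bounded convergence.

For the second bound, telescoping and Lemma \ref{l:alg} give $\|\sfW g-g\|_0\leq C|\sfW|\,\|g\|_s$ if $s>1$. Interpolating with $\|\sfW g-g\|_0\leq2\|g\|_0$ gives $\|\sfW g-g\|_0\leq C|\sfW|^\gamma\|g\|_s$ for every $s>0$. It remains to interpolate this with the first bound, taken at an exponent between $\sigma$ and $s$.
\end{proof}

From now on fix $f\in C_b^\infty[0,\infty)$, and let constants depend on $f$. Put $K=DA-AD$. The two lemmas have the following consequences.

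\begin{itemize}
\item[(R1)] Apply to $f$ any product of words and of at most two factors $A$ or $D$. The result is bounded by $C$ in the supremum norm. Deleting a subword $\sfW$ changes it by at most $C|\sfW|^\gamma$.
\item[(R2)] The function $\sfW f$ is twice continuously differentiable in the parameters of $\sfW$. One differentiates by inserting $A$ next to $P_a$, or $D$ next to $\Theta_a$, on either side.
\end{itemize}
To see (R2), let $g\in E^s$ and $1<s'<s$. Then $a^{-1}(P_ag-g)-Ag=a^{-1}\int_0^a(P_r-1)Ag\,\dx r$ tends to zero in $E^{s'-1}$ as $a\downarrow0$. The same argument applies to $\Theta_a$.

Differentiating $P_{a-r}DP_r$ and $\Theta_rA\Theta_{a-r}$ in $r$ gives, on $E^s$ with $s>2$,
\begin{equation}\label{e:comm}
DP_a-P_aD=\int_0^aP_{a-r}KP_r\,\dx r,\qquad\Theta_aA-A\Theta_a=\int_0^a\Theta_rK\Theta_{a-r}\,\dx r .
\end{equation}
Also, $\Theta_{a'}P_a-P_a\Theta_{a'}=\int_0^aP_{a-r}(\Theta_{a'}A-A\Theta_{a'})P_r\,\dx r$. So exchanging adjacent factors $\Theta_{a'}$ and $P_a$ in $\sfW f$ costs at most $Caa'$.

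Draw a word as a staircase, with a horizontal step of length $a$ for each $P_a$ and a vertical one for each $\Theta_a$. Refining two staircases to a common grid and flipping one cell at a time, we obtain:
\begin{itemize}
\item[(R3)] If the staircases of $\sfW$ and $\sfW'$ have the same endpoints, then $\|\sfW f-\sfW'f\|_0$ is at most $C$ times the area between them.
\end{itemize}

\begin{lemma}[determining class]\label{l:det}
Let $\nu$ be a finite signed measure on $[0,\infty)^2$. Suppose that $\int P_a\Theta_{a'}f(y)\,\nu(\dx a,\dx a')=0$ for all $f\in C_b^\infty$ and all $y\geq0$. Then $\nu=0$.
\end{lemma}

\begin{proof}
Let $e_\omega(x)=e^{-\omega x}$ for $\omega>0$, and put $\Lambda(a)=-(P_ae_1)'(0)$. Self-similarity gives $(P_ae_\omega)'(0)=-\omega\Lambda(\omega a)$. Hence, for $a>0$,
\[
\Lambda(a)=\lim_{y\downarrow0}\int_0^\infty e^{-az}\,y^{-1}\bbP_y\{X_1>z\}\,\dx z .
\]
By Lemma \ref{l:words}, $\Lambda(0+)=1$. So $\Lambda$ is the Laplace transform of a probability measure $\varpi$. It has no atoms in $(0,\infty)$, because the approximating densities are non-increasing.

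Since $X$ is absorbed, $P_ae_1\to1$ pointwise as $a\to\infty$. The family $P_ae_1$ is bounded in $E^{3/2}$, so its derivatives converge to zero. Hence $\Lambda(\infty)=0$, and $\varpi$ has no atom at $0$ either.

Put $\nu_\omega(\dx a)=\int e^{-\omega a'}\nu(\dx a,\dx a')$, with Laplace transform $\hat\nu_\omega$. Taking $f=e_\omega$ gives $\int P_ae_\omega\,\nu_\omega(\dx a)\equiv0$. Apply $P_t$ and differentiate at $y=0$ to get
\[
\int e^{-\omega tz}\,\hat\nu_\omega(\omega z)\,\varpi(\dx z)=0\qquad\text{for all }t\geq0 .
\]
So $\hat\nu_\omega(\omega z)=0$ for $\varpi$-almost every $z$. By analyticity $\nu_\omega=0$. As $\omega$ was arbitrary, $\nu=0$.
\end{proof}

\subsection{The Approximate Duality}

Put $\pi_j=(1-\lambda)\lambda^j$ for $j\geq0$, and $\tilde v(x)=\sum_j\pi_jv(x-j)$. Then $\tilde v$ has the same total mass as $v$, and
\begin{equation}\label{e:tilde}
\tilde v(x)-\lambda\tilde v(x-1)=(1-\lambda)v(x),\qquad\sum_{y\geq x}u(x)\tilde v(y)=\Pi^\varphi,
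\end{equation}
where the last sum runs over both $x$ and $y$. Define the ordered product
\[
\sfR(u,v)=\cdots\;\Theta_{\tilde v(1)}P_{u(1)}\;\Theta_{\tilde v(0)}P_{u(0)}\;\Theta_{\tilde v(-1)}P_{u(-1)}\;\cdots .
\]
It converges by (R1), and it inherits (R1)--(R3).

\begin{proposition}[approximate duality]\label{p:dual}
For every sequence of solutions with $S^N_0\leq1$ and $m^N_0\to0$, and for every $y\geq0$,
\[
\bbE\bigl[P_{\bar u^N_\infty}\Theta_{\bar v^N_\infty}f(y)\bigr]-\sfR(u_0^N,v_0^N)f(y)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Let $F_t=\sfR(u_t,v_t)f(y)$. For an operator $O$, let $O_x$ denote the value of $F_t$ with $O$ inserted between $\Theta_{\tilde v(x)}$ and $P_{u(x)}$. By (R2), the derivatives of $F$ in $u(x)$ and $\tilde v(x)$ are $A_x$ and $D_x$.

We compute the drift of $F$ before the first time $\tau_\delta$ at which $m_t\geq\delta$. Strictly speaking, It\^o's formula is applied to the product over $|x|\leq n$. The derivatives are bounded uniformly in $n$, and the masses are summable. So the terms arising at the two ends vanish in $L^1$ on bounded time intervals as $n\to\infty$, and we omit them.

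\emph{Branching.} The noise at site $x$ enters $u(x)$. It also enters each $\tilde v(x+j)$, with weight $\pi_j$. The subword between the sites $x+j$ and $x$ has size at most $2j\delta$. By (R1), moving an inserted operator from $x+j$ to $x$ costs $O((j\delta)^\gamma)$. Since $\sum_j\pi_jj^\gamma<\infty$, the second order terms equal
\[
\frac b2\sum_xu(x)v(x)\bigl((A^2+2\rho DA+D^2)_x+O(\delta^\gamma)\bigr).
\]
By \eqref{e:alg} and $bc/2=w$, this is
\begin{equation}\label{e:noise}
w\sum_xu(x)v(x)\bigl(K_x+O(\delta^\gamma)\bigr).
\end{equation}

\emph{Migration.} The drift of $\tilde v$ is $L_2^*\tilde v$. After summation by parts, the first order terms equal
\[
\sum_x(A_{x+1}-A_x)\bigl(p_1^+u(x)-p_1^-u(x+1)\bigr)+\sum_x(D_x-D_{x-1})\bigl(p_2^+\tilde v(x-1)-p_2^-\tilde v(x)\bigr).
\]
Recall that $A$ commutes with $P_a$, and $D$ with $\Theta_a$. So \eqref{e:comm} and (R1) give
\[
A_{x+1}-A_x=-\tilde v(x)\bigl(K_x+O(\delta^\gamma)\bigr),\qquad D_x-D_{x-1}=u(x)\bigl(K_x+O(\delta^\gamma)\bigr),
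\]
and also $K_{x+1}=K_x+O(\delta^\gamma)$. By \eqref{e:tilde}, the main part of the first order terms is therefore
\[
\sum_xK_x\,u(x)\bigl(-\alpha\tilde v(x)+\beta\tilde v(x-1)\bigr)=-w\sum_xK_x\,u(x)v(x).
\]
This cancels the main part of \eqref{e:noise}.

Thus, before $\tau_\delta$, the drift of $F$ is bounded in absolute value by
\[
C\delta^\gamma\sum_xu(x)\bigl(\tilde v(x)+\tilde v(x-1)\bigr).
\]
By Lemma \ref{l:pair}, the expected time integral of the last sum is at most $C$. Since $|F|\leq\|f\|_0$, we obtain, for all $t$,
\[
|\bbE F_t-F_0|\leq C\delta^\gamma+2\|f\|_0\,\bbP\{\tau_\delta<\infty\}.
\]
By (R3) and \eqref{e:tilde}, $|F_t-P_{\bar u_t}\Theta_{\bar v_t}f(y)|\leq C\Pi^\varphi_t$. This tends to zero in probability by Lemma \ref{l:pair}. Hence $\bbE F_t\to\bbE P_{\bar u_\infty}\Theta_{\bar v_\infty}f(y)$ as $t\to\infty$. Now let $N\to\infty$, using Theorem \ref{t:cond}(i), and then let $\delta\downarrow0$.
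\end{proof}

\subsection{Proof of Theorem \ref{t:law}}

For a collision sequence, $\sfR(u^N_0,v^N_0)=\Theta_{\bar v^N_0}P_{\bar u^N_0}$. The terminal masses have bounded means, so they are tight. By Proposition \ref{p:dual}, every limit point $(U_*,V_*)$ satisfies
\begin{equation}\label{e:char}
\bbE\bigl[P_{U_*}\Theta_{V_*}f(y)\bigr]=\Theta_VP_Uf(y)\qquad\text{for all }f\in C_b^\infty,\ y\geq0 .
\end{equation}
By Lemma \ref{l:det}, this identity determines the law of $(U_*,V_*)$. So the terminal masses converge in law.

Take $y=0$ in \eqref{e:char}. Since $0$ is absorbing, we get $\bbE f(V_*)=P_Uf(V)$. This identifies the law of $V_*$. Reflecting $\bbZ$ and exchanging the types preserves $w$, $b$ and $\rho$, which gives the law of $U_*$.

It remains to show that the pair \eqref{e:T} satisfies \eqref{e:char}. By (R3), the limits
\[
O_z=\lim_{n\to\infty}\bigl(P_{z/(cn)}\Theta_{z/n}\bigr)^n,\qquad z\geq0,
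\]
exist and form a semigroup. As limits of words, they obey Lemma \ref{l:words}. Put $\mathcal G=A/c+D$. Telescoping gives $O_zg-g=z\mathcal Gg+O(z^{1+\gamma})$ in $E^{s'-1}$, for $g\in E^s$ and $1<s'<s$. So (R1) and (R2) extend to products containing $O_z$, which is differentiated by inserting $\mathcal G$.

With $Z$ as in \eqref{e:Z} and $\tilde Z=V+B^2-Z\geq0$, consider
\[
\Psi_t=P_{\ell^1_t/c}\;\Theta_{\tilde Z_t}\;O_{Z_t}\;P_{U-\ell^0_t/c}\,f(y),\qquad t<T .
\]
We have
\[
\dx[Z]=c^2\,\dx t,\qquad\dx[\tilde Z]=(1-2c\rho+c^2)\,\dx t,\qquad\dx[\tilde Z,Z]=(c\rho-c^2)\,\dx t .
\]
So the $\dx t$ term in It\^o's formula inserts, between $\Theta$ and $O$, one half of
\[
(1-2c\rho+c^2)D^2+2(c\rho-c^2)D\mathcal G+c^2\mathcal G^2=A^2+2\rho DA+D^2-cK .
\]
This vanishes by \eqref{e:alg}. The $\dx\ell^0$ term is carried by $\{Z=0\}$, where it inserts $-D+\mathcal G-A/c=0$. The $\dx\ell^1$ term is carried by $\{\tilde Z=0\}$, where it inserts $A/c+D-\mathcal G=0$.

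Hence $\Psi$ is a bounded martingale, with $\Psi_0=\Theta_VP_Uf(y)$. At time $T<\infty$ we have $Z_T=0$, and either $\ell^0_T=cU$ or $\tilde Z_T=0$. In both cases $\Psi_T=P_{U'}\Theta_{V'}f(y)$, since $cU'=cU-\ell^0_T+\ell^1_T$. This proves \eqref{e:char} for $(U',V')$.\qed

\begin{remark}
The assumption that $u_0^N$ lies to the left of $v_0^N$ was used only to evaluate $\sfR(u_0^N,v_0^N)$. Suppose instead that the staircases of these products converge, and that $m_0^N\to0$. Then $\sfR(u_0^N,v_0^N)f$ converges by (R1) and (R3). The same proof shows that the terminal masses converge in law, and their limit is determined by \eqref{e:char} with $\lim_N\sfR(u_0^N,v_0^N)f(y)$ on the right.
\end{remark}

\subsection{Proof of Theorem \ref{t:coex}}

We first find the law of $I$. We use the following fact \cite{MZ06}: if $n>0$ and $\bbE e^{n\xi_1}<1$, then $\bbE I^n$ is finite and equals $n\,\bbE I^{n-1}/(-\log\bbE e^{n\xi_1})$. In our case,
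\begin{equation}\label{e:rec}
\bbE I^n=-\frac{\bbE I^{n-1}}{\psi(n)},\qquad0<n<1 .
\end{equation}
We solve this recursion by a periodicity argument, as in \cite{KP13}.

For $|\rho|<1$, let $h(n)$ be the right side of \eqref{e:mellin}. For $\rho=1$ and $\rho=-1$, let $h(n)$ be
\[
\frac{\Gamma(1-n)\Gamma(c)}{\Gamma(c-n)}\qquad\text{and}\qquad\frac{\Gamma(1-n)\Gamma(1+c+n)}{\Gamma(1+c)},
\]
respectively. These two functions are the Mellin transforms of the laws in (ii) and (iii). In each case $h$ is analytic and has no zeros for $|\operatorname{Re}n|<1$, and $h(0)=1$.

Moreover, $h$ satisfies \eqref{e:rec}. For $\rho=\pm1$ this is clear. For $|\rho|<1$, put $\kappa=q+\eta=\pi/\vartheta$, so that $-1/\psi(n)=\sin(\vartheta(n+\eta))/\sin(\vartheta(1-n))$. Then apply
\[
\log\sin(\vartheta z)=-\int_0^\infty\frac{\cosh((\kappa/2-z)t)-1}{t\sinh(\kappa t/2)}\,\dx t,\qquad0<z<\kappa,
\]
with $z=n+\eta$ and $z=1-n$.

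Next, $|1/h(n)|\leq Ce^{\pi|\operatorname{Im}n|}$ for $|\operatorname{Re}n|\leq1/2$. For $\rho=\pm1$ this is Stirling's formula. For $|\rho|<1$, the real part of the integral in \eqref{e:mellin} equals
\[
\frac{2(q-1)}\kappa\int_0^1\frac{\cos(t\operatorname{Im}n)-1}{t^2}\,\dx t+O(1)\ \geq\ -\pi|\operatorname{Im}n|-C .
\]
Therefore $\bbE I^n/h(n)$ extends to an entire function of period one that is bounded by $Ce^{\pi|\operatorname{Im}n|}$. Such a function is constant. This proves the formulas for the law of $I$.

By Theorem \ref{t:law},
\[
\bbP\{V'=0\}=\bbP\{VI\leq U\},\qquad\bbP\{U'=0\}=\bbP\{UI\leq V\}.
\]
These two events are almost surely disjoint. For $|\rho|<1$, this is because planar Brownian motion does not hit the origin. For $\rho=-1$, we have $U'+V'=U+V$. For $\rho=1$, we have $U'-V'=U-V$, and if $U=V$ both events have probability $\bbP\{I\leq1\}=0$. This proves the equality in \eqref{e:coex}.

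Positivity is explicit for $\rho=\pm1$. For $|\rho|<1$, consider a path along which $B^2$ stays at $0$, while $cB^1$ first rises monotonically to $2V$ and then falls to $-2cU$. For this path and all uniformly close ones, $T<\zeta$ and $\ell^1_T>0$, so that $U'V'>0$. Such paths have positive probability. Finally, weak convergence gives
\[
\liminf_{N\to\infty}\bbP\{\bar u^N_\infty\bar v^N_\infty>0\}\geq\bbP\{U'V'>0\}>0 .\qquad\qed
\]

\end{document}
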